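\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\noi}{\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Multiplicities of the Jones polynomial\\ for two-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanenobu showed in 1986 that arbitrarily many two-bridge knots can have the same Jones polynomial. Such coincidences were later studied by Kanenobu--Sumi and Lawrence--Rosenstein. The classical upper bound for the number of these knots comes from the determinant and is exponential in the crossing number $n$. We prove the subexponential bound $2^{(1+o(1))n/\log_2 n}$ for every value of the Jones polynomial, and extend it to the rational fillings of any fixed tangle. For two-bridge links the bound already holds modulo $2$. There we give an exact formula for the multiplicity and show that the order $n/\log n$ of the exponent is best possible.
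\end{abstract}

\section{Introduction}

\subsection{Coincidences of the Jones polynomial}

A basic question about the Jones polynomial $V_K(t)$ is how many links can share one value of it. Without a restriction on the links there is no bound.

\begin{thm}[Kanenobu \cite{Ka1}, 1986]
There are infinitely many distinct knots with the same Jones polynomial.
\end{thm}

The situation is different for non-split alternating links. Kauffman, Murasugi and Thistlethwaite \cite{Kau,Mu,Th} proved that the span of $V_K$ is then the crossing number of $K$. Each value is therefore taken only finitely often, and one can ask how fast its multiplicity can grow with the crossing number.

In this paper links are unoriented and mirror images are distinguished. We write
$$
V_K(t)=\pm t^{k/2}J_K(-t),\qquad J_K\in\bZ[q],\quad J_K(0)>0,
$$
with $k\in\bZ$. The polynomial $J_K$ does not depend on the orientation, and links with the same $V_K$ have the same $J_K$.

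\subsection{Coincidences for two-bridge links}

Each reduced fraction $r/p\in(0,1)$ defines a two-bridge link $K(r/p)$. It is alternating, and it is a knot exactly when $p$ is odd. By Schubert's classification \cite{Sch}, $K(r/p)=K(r'/p')$ if and only if $p=p'$ and $r'\equiv r^{\pm1}\bmod p$. The number of two-bridge links with $n$ crossings has order $2^n$ \cite{ES}. The multiplicities are unbounded even in this family.

\begin{thm}[Kanenobu \cite{Ka2}, 1986]
For every $m$ there are $m$ distinct two-bridge knots with the same Jones polynomial.
\end{thm}

Kanenobu and Sumi \cite{KS} computed the coincidences through $22$ crossings. Lawrence and Rosenstein \cite{LR} found moves on continued fractions which preserve the Jones polynomial, and conjectured that these moves and mirroring account for all coincidences.

In the other direction, $V_K$ determines $p=|V_K(-1)|$, and a two-bridge link with $n$ crossings has $p\le((1+\sqrt5)/2)^n$. This gives an exponential bound for the multiplicity. We know of no earlier subexponential bound.

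\subsection{Main results}

Our main theorem shows that the multiplicities are subexponential. By a tangle we mean a tangle with four endpoints, and $T\cup\tau$ is the link obtained by gluing two tangles.

\begin{thm}\label{thm1}
(1) Let $K$ be a two-bridge link with $n$ crossings. The number of two-bridge links $K'$ with $J_{K'}\equiv J_K\bmod 2$ is at most
\begin{equation}\label{bound}
2^{(1+o(1))n/\log_2 n}\qquad(n\to\infty),
\end{equation}
uniformly in $K$. In particular, this bounds the number of two-bridge links with the same Jones polynomial as $K$.

\noi(2) Fix a tangle $T$. Uniformly in $J\in\bZ[q]$, the number of rational tangles $\tau$ with $n$ crossings such that $J_{T\cup\tau}=J$ is at most \eqref{bound}.
\end{thm}

The same bound follows for every invariant which determines the Jones polynomial, such as the HOMFLYPT polynomial, the Kauffman polynomial or Khovanov homology.

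The proof turns a coincidence into a solution of a norm equation over $\bF_2$. Modulo $2$, every solution comes from a link, so the multiplicity is an arithmetic function. To state this, put $f^*(q):=q^{\deg f}f(1/q)$ for a polynomial $f$ with $f(0)=1$. For $a\in\bF_2[q]$ of degree $n\ge2$ with $a(0)=1$, let $m(a)$ be the number of fractions $r/p\in(0,1)$ with $J_{K(r/p)}\equiv a\bmod 2$, and put
$$
N_a:=\frac{aa^*+q^{n-1}+q^{n+1}}{q^2+q+1}.
$$

\begin{thm}\label{thm2}
(1) If $N_a\notin\bF_2[q]$, then $m(a)=0$. Otherwise write
$$
N_a=\prod_i Q_i^{c_i}\prod_j(P_jP_j^*)^{e_j},
$$
where the $Q_i=Q_i^*$, $P_j$ and $P_j^*$ are distinct irreducible polynomials. Then $m(a)=\prod_j(e_j+1)$ if all $c_i$ are even, and $m(a)=0$ if some $c_i$ is odd.

\noi(2) Let $d\ge3$ be odd, $n=2^d-1$, and let $K$ be a $(2,n)$ torus knot. At least
$$
\tfrac12\cdot 3^{(n-1)/(2d)}
$$
two-bridge knots $K'$ satisfy $J_{K'}\equiv J_K\bmod2$.

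\noi(3) The two-bridge links with $n$ crossings give only $o(2^n)$ distinct polynomials $J_K\bmod 2$.
\end{thm}

For example, the knots $7_1$ and $7_5$, with suitable chiralities, have
\begin{align*}
J_{7_1}&=1+q+q^2+q^3+q^4+q^5+q^7,\\
J_{7_5}&=1+q+3q^2+3q^3+3q^4+3q^5+2q^6+q^7.
\end{align*}
Their common reduction $a$ has $N_a=(q^3+q+1)^2(q^3+q^2+1)^2$. Thus $m(a)=3$, with one fraction for $7_1$ and two for $7_5$.

By part (2), the constant $1$ in the exponent of Theorem \ref{thm1}(1) cannot be replaced by a number below $\frac12\log_23=0.79\ldots$. So the order of the exponent is determined modulo $2$. We do not determine the true order over $\bZ$, which may be much smaller.

Several ingredients of the proof are known. The matrices in \S3 are those of the Burau representation of the three-strand braid group, in the normalization of Morier-Genoud and Ovsienko \cite{MO}. Their invariant Hermitian form is due to Squier \cite{Sq}. The image of this representation in its unitary group was studied by Salter \cite{Sa} and Lee \cite{Lee}, and Lemma \ref{descent} is an elementary statement of that kind over $\bF_2$. Exchanging factors of a polynomial with their reciprocals is the classical description of homometric sets \cite{RS}.

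\section{Polynomials over $\bF_2$}

In this section we collect two elementary facts. Let $\mathrm d(f)$ be the number of divisors of a non-zero $f\in\bF_2[q]$. For $N\in\bF_2[q]$ with $N(0)=1$ and $N=N^*$, put
$$
\rho(N):=\#\{b\in\bF_2[q]\mid b(0)=1,\ bb^*=N\}.
$$

\begin{lem}\label{norm}
Factor $N=\prod_iQ_i^{c_i}\prod_j(P_jP_j^*)^{e_j}$ as in Theorem \ref{thm2}. Then $\rho(N)=\prod_j(e_j+1)$ if all $c_i$ are even, and $\rho(N)=0$ otherwise. In particular, $\rho(bb^*)\le\mathrm d(b)$ whenever $b(0)=1$.
\end{lem}

\begin{proof}
The map $f\mapsto f^*$ is a multiplicative involution on polynomials with constant term $1$. By unique factorization, the solutions are
$$
b=\prod_iQ_i^{c_i/2}\prod_jP_j^{k_j}(P_j^*)^{e_j-k_j},\qquad 0\le k_j\le e_j.
$$
The last assertion follows from $e_j+1\le(k_j+1)(e_j-k_j+1)$.
\end{proof}

The next lemma is the well-known analogue of Wigert's bound \cite{Wi}.

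\begin{lem}\label{div}
If $0\ne f\in\bF_2[q]$ and $\deg f\le n$, then
$$
\log_2\mathrm d(f)\le\frac{n}{\log_2n}\left(1+O\left(\frac{\log\log n}{\log n}\right)\right)\qquad(n\to\infty).
$$
\end{lem}

\begin{proof}
Write $f=\prod P^{e_P}$ and put $D=\log_2n-3\log_2\log_2n$. There are at most $2^{D+1}=2n/(\log_2n)^3$ irreducible polynomials of degree at most $D$, and each contributes at most $\log_2(n+1)$ to $\log_2\mathrm d(f)$. The remaining factors contribute at most $\sum_{\deg P>D}e_P\le n/D$.
\end{proof}

\section{Explicit formula for the Jones polynomial}

We use the Kauffman bracket \cite{Kau}, with variable $A$, loop value $\delta=-A^2-A^{-2}$ and value $1$ on the unknot. For any diagram of $K$ it equals $V_K(A^{-4})$ up to a factor $\pm A^k$. Put $q=-A^{-4}$.

Number the endpoints of a tangle $1,2,3,4$. Let $e_1$ be the crossingless tangle joining $1$ to $2$ and $3$ to $4$, and let $e_2$ join $2$ to $3$ and $1$ to $4$. The bracket of a tangle is a linear combination of $e_1$ and $e_2$. For $i=1,2$, the braid $\sigma_i^{\pm1}$ acts as $A^{\pm1}+A^{\mp1}U_i$, where $U_ie_i=\delta e_i$ and $U_ie_{3-i}=e_i$. In the basis $f_1=A^{-2}e_1$, $f_2=e_2$, we get
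$$
\sigma_1=A\cdot R,\qquad \sigma_2^{-1}=-A^3\cdot L,\qquad
R:=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad
L:=\begin{pmatrix}q&0\\q&1\end{pmatrix}.
$$

Let $v$ be a word in the letters $L,R$. Read $R$ as $\sigma_1$ and $L$ as $\sigma_2^{-1}$, and let $\tau_v$ be the tangle obtained by applying $v$ to the one-crossing tangle $\sigma_2^{-1}e_1$. Define
$$
\begin{pmatrix}u_v\\ b_v\end{pmatrix}:=v\begin{pmatrix}1\\1\end{pmatrix},\qquad a_v:=(q-1)u_v+b_v.
$$
Since $\sigma_2^{-1}e_1=A(f_1+f_2)$, the bracket of $\tau_v$ is
\begin{equation}\label{bracket}
\pm A^k(u_vf_1+b_vf_2)
\end{equation}
for some $k\in\bZ$.

We recall the standard normal forms (see \cite{KL}). Every rational tangle with $n\ge1$ crossings is $\tau_v$ or its mirror image, for a word $v$ of length $n-1$. For $n\ge2$, let $W_n$ be the set of words of length $n-1$ whose leftmost letter is $L$. The map $v\mapsto u_v(1)/b_v(1)$ is a bijection from $\bigcup_nW_n$ onto the fractions in $(0,1)$. The corresponding two-bridge link $K_v$ is obtained from $\tau_v$ by joining $1$ to $2$ and $3$ to $4$. For $v\in W_n$ this diagram is reduced and alternating, so $K_v$ has crossing number $n$.

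\begin{lem}\label{formula}
(1) If $v$ has length $j$, then $u_v$ is monic of degree $j$, $\deg b_v\le j$ and $b_v(0)=1$. For $j\ge1$, the value $u_v(0)$ is $0$ or $1$ according as the leftmost letter of $v$ is $L$ or $R$.

\noi(2) If $v\in W_n$, then $a_v$ and $b_v$ are monic of degrees $n$ and $n-1$, both have constant term $1$, and $J_{K_v}=a_v$.
\end{lem}

\begin{proof}
The assertions on degrees and coefficients follow by induction from
\begin{equation}\label{action}
R(u,b)=(qu+b,\,b),\qquad L(u,b)=(qu,\,qu+b).
\end{equation}
Joining $1$ to $2$ and $3$ to $4$ sends $f_1$ to $A^{-2}\delta=q-1$ and $f_2$ to $1$. By \eqref{bracket}, the bracket of $K_v$ is $\pm A^ka_v$. Since $a_v(0)=1$, we have $J_{K_v}=a_v$.
\end{proof}

For a Laurent polynomial $f$, put $\bar f(q):=f(1/q)$. Let $x:=q+q^{-1}$ and
\begin{equation}\label{H1}
H(u,b):=(x-2)(u\bar u+b\bar b)-(q-1)u\bar b-(q^{-1}-1)\bar ub.
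\end{equation}
With $a=(q-1)u+b$, expanding $a\bar a$ gives
\begin{equation}\label{H2}
H(u,b)=(x-1)b\bar b-a\bar a.
\end{equation}

\begin{lem}\label{unitary}
The form $H$ is invariant under $R$ and $L$. For every word $v$,
\begin{equation}\label{id1}
(x-1)b_v\bar b_v-a_v\bar a_v=x-2.
\end{equation}
For $v\in W_n$ this reads
\begin{equation}\label{id2}
(q^2-q+1)\,b_vb_v^*=a_va_v^*+q^{n-1}(q-1)^2.
\end{equation}
\end{lem}

\begin{proof}
The matrix $R$ sends $(a,b)$ to $(qa,b)$, so it preserves \eqref{H2}. The map $S(u,b):=(-b/q,u)$ preserves \eqref{H1}, since it exchanges the two mixed terms. As $L=RSR$, the form is also invariant under $L$. Now \eqref{id1} follows from $H(1,1)=x-2$. Multiplying it by $q^n$ gives \eqref{id2}.
\end{proof}

\section{Proof of the upper bound}

In this section we prove Theorem \ref{thm1}.

\subsection{Recovering a word modulo $2$}

\begin{lem}\label{inj}
A word $v$ of a given length is determined by $(a_v,b_v)\bmod2$.
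\end{lem}

\begin{proof}
The pair determines $u_v=(a_v-b_v)/(q-1)$ modulo $2$. By Lemma \ref{formula}(1), the constant term of $u_v$ gives the leftmost letter of $v$. Both $R$ and $L$ are invertible over $\bF_2(q)$, so we can remove this letter and continue by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

(1) Let $K=K_v$ with $v\in W_n$, and suppose that $J_{K_w}\equiv J_K\bmod2$. By Lemma \ref{formula}(2), we have $w\in W_n$ and $a_w\equiv a_v\bmod2$. Then \eqref{id2} gives
$$
b_wb_w^*\equiv b_vb_v^*\bmod 2.
$$
These polynomials are monic with constant term $1$, so reduction commutes with $*$. By Lemma \ref{norm}, there are at most $\mathrm d(b_v\bmod2)$ possibilities for $b_w\bmod2$. Each determines at most one $w$, by Lemma \ref{inj}. Lemma \ref{div} now gives \eqref{bound}.

\medskip

\noi(2) It suffices to count the tangles $\tau_v$ with $v$ of length $n-1$, because their mirror images are counted by applying the result to the mirror image of $T$.

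Let $\alpha_0,\beta_0$ be the values obtained by gluing $T$ to $f_1,f_2$. The bracket of any link diagram is a non-zero element of $A^j\bZ[q^{\pm1}]$ for some $j$. This applies to $\alpha_0$ and $\beta_0$, and also to $\alpha_0+\beta_0$, which comes from the one-crossing tangle. So, after multiplying both by the same power of $A$, we may assume that $\alpha_0,\beta_0\in\bZ[q^{\pm1}]$. By \eqref{bracket},
$$
(q-1)J_{T\cup\tau_v}=\pm q^k\left(\alpha_0a_v+((q-1)\beta_0-\alpha_0)b_v\right)
$$
for some $k$ depending on $v$. Divide the two coefficients on the right by the largest power of $2$ dividing both, and let $\alpha,\beta\in\bF_2[q^{\pm1}]$ be their reductions. They depend only on $T$ and are not both zero.

We now work in $\bF_2[q^{\pm1}]$. Put $y=x+1=q^{-1}(q^2+q+1)$ and
$$
\lambda_v:=\alpha a_v+\beta b_v,\qquad
\mu_v:=\bar\beta a_v+y\bar\alpha b_v,\qquad
\Delta:=y\alpha\bar\alpha+\beta\bar\beta.
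$$
The polynomial $q^2+q+1$ is irreducible and self-reciprocal, so it divides every non-zero $f\bar f$ to an even power. Hence $\Delta\ne0$. As $\Delta$ is the determinant of the map $(a_v,b_v)\mapsto(\lambda_v,\mu_v)$, Lemma \ref{inj} shows that $(\lambda_v,\mu_v)$ determines $v$. Expanding and using \eqref{id1}, we obtain
\begin{equation}\label{id3}
y\lambda_v\bar\lambda_v+\mu_v\bar\mu_v=\Delta\,(a_v\bar a_v+yb_v\bar b_v)=\Delta x.
\end{equation}

All exponents in $\lambda_v$ and $\mu_v$ lie in $[-C,n+C]$, where $C$ depends only on $T$. The polynomial $J$ determines $\lambda_v$ up to a power of $q$. There are thus $O_T(n)$ possibilities for $\lambda_v$, and by \eqref{id3} they all give the same $\mu_v\bar\mu_v$.

If this product is zero, then $\mu_v=0$. Otherwise write $\mu_v=q^lg$ with $g\in\bF_2[q]$, $g(0)=1$ and $\deg g\le n+2C$. There are $O_T(n)$ possibilities for $l$, and $gg^*$ is determined. By Lemmas \ref{norm} and \ref{div}, the number of possible $g$ is at most \eqref{bound}. The factor $O_T(n^2)$ is absorbed in the $o(1)$.
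\qed

\section{Proof of Theorem \ref{thm2}}

In this section all polynomials have coefficients in $\bF_2$. We first show that every normalized solution of the norm equation comes from a word.

\subsection{Descent}

\begin{lem}\label{descent}
Suppose that $u,b\in\bF_2[q]$ satisfy $\deg u=j\ge0$, $\deg b\le j$, $b(0)=1$ and $H(u,b)=x$. Then $(u,b)=(u_v,b_v)$ for a word $v$ of length $j$.
\end{lem}

\begin{proof}
We use induction on $j$. If $j=0$, then $(u,b)=(1,1)$. Let $j\ge1$, and write $u_i,b_i$ for the coefficients of $q^i$. By \eqref{H1}, the coefficient of $q^{j+1}$ in $H(u,b)$ is
$$
u_ju_0+b_jb_0-u_jb_0=u_0+b_j+1.
$$
It must vanish, so $(u_0,b_j)$ is $(0,1)$ or $(1,0)$.

In the first case, $(u,b)=L(u',b')$ with $(u',b')=(u/q,\,b-u)$. In the second case, $(u,b)=R(u',b')$ with $(u',b')=((u-b)/q,\,b)$. In both cases $u'$ and $b'$ are polynomials with $\deg u'=j-1$, $\deg b'\le j-1$ and $b'(0)=1$. Moreover $H(u',b')=x$ by Lemma \ref{unitary}, so the induction hypothesis applies.
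\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

(1) By Lemma \ref{formula}, $m(a)$ is the number of $v\in W_n$ with $a_v=a$. By \eqref{id2} and Lemma \ref{inj}, the map $v\mapsto b_v$ is an injection from these words into the solutions of
\begin{equation}\label{eqb}
b\in\bF_2[q],\qquad b(0)=1,\qquad bb^*=N_a.
\end{equation}

Conversely, let $b$ satisfy \eqref{eqb}. Comparing degrees gives $\deg b=n-1$, and putting $q=1$ gives $b(1)=a(1)$. So $u=(a-b)/(q-1)$ is a polynomial of degree $n-1$ with $u(0)=0$. By \eqref{H2} and \eqref{eqb}, we have $H(u,b)=x$. Lemma \ref{descent} provides a word $v$ of length $n-1$ with $(u_v,b_v)=(u,b)$. Its leftmost letter is $L$ because $u(0)=0$, so $v\in W_n$ and $a_v=a$.

Thus $m(a)$ is the number of solutions of \eqref{eqb}. If $N_a$ is a polynomial, it is self-reciprocal with constant term $1$, and Lemma \ref{norm} gives the formula.

\medskip

\noi(2) Taking mirror images if necessary, we may assume that $K=K_v$ with $v=L^{n-1}$. By \eqref{action},
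$$
b_v=1+q+\cdots+q^{n-1}=b_v^*,
$$
so $N_{a_v}=b_v^2$. The roots of $b_v$ are simple and form the set $\bF_{2^d}\setminus\bF_2$. Hence the degree of each irreducible factor divides $d$ and is odd.

A self-reciprocal irreducible polynomial other than $q+1$ has even degree, since its roots pair off under inversion. The factors of $b_v$ therefore form $\kappa\ge(n-1)/(2d)$ pairs $\{P,P^*\}$ with $P\ne P^*$. By (1), $m(a_v)=3^\kappa$.

Each of these fractions has denominator congruent to $a_v(1)=1$ modulo $2$, so it defines a knot. By Schubert's classification, each knot arises from at most two fractions.

\medskip

\noi(3) Let $P$ be a self-reciprocal irreducible polynomial of degree $2k\ge4$. If $m(a)>0$, then \eqref{id1} shows that $P$ divides $a\bar a+x$ to an even power. We count the classes $a\bmod P^2$ for which it divides $a\bar a+x$ exactly once.

The involution $f\mapsto\bar f$ induces the automorphism of order $2$ of the field $\bF_2[q^{\pm1}]/(P)$. The element $x$ is non-zero and lies in the fixed field $\bF_{2^k}$. So $a\bar a\equiv x\bmod P$ has $2^k+1$ solutions.

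Take such an $a$. Put $P_0=q^{-k}P=\bar P_0$ and write $a\bar a+x=P_0c$, so that $c=\bar c$. Replacing $a$ by $a+P_0z$ changes $c\bmod P$ by the trace $z\bar a+\bar za$. The trace is onto $\bF_{2^k}$, so the new $c$ is non-zero modulo $P$ for a proportion $1-2^{-k}$ of the $z$. The excluded classes modulo $P^2$ thus have density
$$
\eta_P=\frac{2^k+1}{2^{2k}}\,(1-2^{-k})\ge2^{-k-1}.
$$

Of the $2^k+1$ solutions of $\xi^{2^k+1}=1$, all but $O(k2^{2k/3})$ have degree $2k$ over $\bF_2$, and their minimal polynomials are self-reciprocal. So there are at least $(1+o(1))2^k/(2k)$ polynomials $P$ of degree $2k$, and $\sum_P\eta_P$ diverges.

Fix a finite set $\mathcal P$ of such polynomials. For large $n$, the $2^{n-1}$ polynomials $a$ of degree $n$ with $a(0)=1$ are equally distributed modulo $\prod_{P\in\mathcal P}P^2$. By the Chinese remainder theorem, at most
$$
2^{n-1}\prod_{P\in\mathcal P}(1-\eta_P)
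$$
of them satisfy $m(a)>0$. The product can be made arbitrarily small by enlarging $\mathcal P$, which proves (3).
\qed

\end{document}
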